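\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{introLVT}{Theorem \ref{thm:LVT}}
\newtheorem*{introequiv}{Theorem \ref{thm:equiv}}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\MM}{\mathbf M}
\newcommand{\BB}{\mathbf B}
\newcommand{\be}{\mathbf e}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\KT}{K\mathcal T}
\newcommand{\LVT}{LV\mathcal T}
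\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hilb}{Hilb}

\title[The K-theoretic formula for the Las Vergnas polynomial]{A short proof of the K-theoretic formula for the Las Vergnas Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dinu, Eur, and Seynnaeve that obtains the Tutte polynomial of a morphism of matroids from the K-theory of a flag variety. We write the relevant equivariant Euler characteristic as a sum over orderings of the ground set. This sum has degree at most one in each torus variable, and each of its coefficients is a limit in which a single summand survives. The same sum proves their two theorems on the flag-geometric Tutte polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Several classical invariants of matroids can be computed in the $K$-theory of homogeneous spaces. Fink and Speyer \cite{FS12} found such a formula for the Tutte polynomial, using the Grassmannian. Dinu, Eur, and Seynnaeve \cite{DES21} extended it to the following invariant of Las Vergnas \cite{LV80}.

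\begin{defn}
Let $\MM=(M_1,M_2)$ be a \textbf{morphism of matroids} on $[n]$, meaning that $M_1$ is a quotient of $M_2$. Denote by $r_i(\cdot)$ the rank function of $M_i$, and put $r_i=r_i([n])$. The \textbf{Las Vergnas Tutte polynomial} is
\[
\LVT_\MM(x,y,z):=\sum_{S\subseteq[n]}(x-1)^{r_1-r_1(S)}(y-1)^{|S|-r_2(S)}z^{r_2-r_2(S)-r_1+r_1(S)}.
\]
\end{defn}

The pair $\MM$ determines a $K$-class $y(\MM)$ on the variety $X=Fl(r_1,r_2;n)$ of flags $L_1\subseteq L_2\subseteq\CC^n$. This variety carries tautological subbundles $\cS_i$, quotient bundles $\cQ_i$, and the line bundle $\OO(0,1)=\det\cS_2^\vee$. Let $P=(\PP^{n-1})^\vee\times\PP^{n-1}$ parametrize pairs $(H,\ell)$ of a hyperplane and a line in $\CC^n$. Let $\alpha,\beta\in K^0(P)$ be the classes of the structure sheaves of hyperplanes in its first and second factors. The two spaces are linked by the projections
\[
X\ \xleftarrow{\ \pi\ }\ \widetilde{Fl}:=\{(L_1,L_2,H,\ell)\in X\times P\mid L_1\subseteq H,\ \ell\subseteq L_2\}\ \xrightarrow{\ \rho\ }\ P.
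\]
Our purpose is to give a simpler proof of the main theorem of \cite{DES21}.

\begin{introLVT}\cite[Theorem 5.2]{DES21}
In $K^0(P)[w]$ we have
\[
\LVT_\MM(\alpha,\beta,w)=\sum_{m=0}^{r_2-r_1}\rho_*\pi^*\Big(y(\MM)[\OO(0,1)][\bw^m(\cS_2/\cS_1)]\Big)w^m.
\]
\end{introLVT}

We also prove its refinement for the torus $T=(\CC^*)^n$. Write $\lambda_u(\mathcal E)=\sum_p[\bw^p\mathcal E]u^p$, and write $\chi^T$ for the equivariant Euler characteristic, which takes values in $\ZZ[t_1^\pm,\ldots,t_n^\pm]$.

\begin{introequiv}\cite[Theorem 5.3]{DES21}
With $\bt^S=\prod_{e\in S}t_e$, we have
\[
\chi^T\Big(y(\MM)[\OO(0,1)]\lambda_u(\cS_1)\lambda_v(\cQ_2^\vee)\lambda_w(\cS_2/\cS_1)\Big)=\sum_{S\subseteq[n]}\bt^Su^{r_1-r_1(S)}v^{|S|-r_2(S)}w^{r_2-r_2(S)-r_1+r_1(S)}.
\]
\end{introequiv}

The left side is a sum of rational functions indexed by the orderings of $[n]$. Each summand is bounded as $t_e\to0$ and grows at most linearly as $t_e\to\infty$, so only the monomials $\bt^S$ can occur in the sum. To find the coefficient of $\bt^S$, we send the variables in $S$ to infinity and the others to zero, all at different rates. One ordering survives, and it lists $S$ first. The greedy algorithm then supplies the ranks $r_i(S)$.

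The remaining two main theorems of \cite{DES21} concern the flag-geometric Tutte polynomial. We recover them, also equivariantly, as Theorems \ref{thm:KT22} and \ref{thm:delcont}. In the first of these we correct a power of $q$ (Remark \ref{rem:correction}).

\medskip
The proofs in \cite{FS12} and \cite{DES21} extract coefficients by flipping cones. In \cite[\S\S4.2--4.3]{DES21} this requires flips in irrational directions, a support lemma proved by triangulation, a theorem on slices of sums of cones, a bound on Newton polytopes, and a specialization to base polytopes. Here all of this is replaced by an explicit formula (Lemma \ref{lem:orderings}) and an elementary limit (Theorem \ref{thm:limit}). From \cite{FS12,DES21} we keep the reduction to an Euler characteristic, the use of localization, and the final evaluation at a basis that meets $S$ maximally. We do not recover the general slicing theorem of \cite{DES21}, which is not needed.

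Berget, Eur, Spink, and Tseng \cite{BEST23} gave another proof of the Fink--Speyer formula, and applied their methods to flag matroids. That proof combines a deletion-contraction theorem in the Chow ring of the permutohedral variety with an exceptional Hirzebruch--Riemann--Roch formula. We use neither, but we take from \cite{BEST23} the idea of summing over orderings with their greedy bases; see also \cite{BKR26}, and \cite{Li26} for flag matroids. Computing a character from its behavior at infinity is the rigidity argument of Atiyah and Hirzebruch \cite{AH70}; see \cite{Oko15} for many later uses. Our contribution is the observation that this argument determines every coefficient in Theorem \ref{thm:equiv}.

\medskip
Section \S\ref{sec:prelim} recalls the definitions. Section \S\ref{sec:koszul} reduces the push-pull to an Euler characteristic, and Section \S\ref{sec:sums} contains the limit argument. The main theorem follows in Section \S\ref{sec:LVT}, and the two companion theorems in Section \S\ref{sec:KT}. No result of \cite{DES21} is assumed.

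\subsection{Notation}
We fix $n\geq1$ and write $[n]=\{1,\ldots,n\}$. The standard basis of $\RR^n$ is $\be_1,\ldots,\be_n$, and $\be_S=\sum_{j\in S}\be_j$. An \textbf{ordering} of $[n]$ is a list $\sigma=(\sigma_1,\ldots,\sigma_n)$ of its elements. A polynomial is \textbf{multi-affine} if it is a linear combination of the monomials $\bt^S$. Classes inside $\chi^T$ carry their natural equivariant structures.

\section{Preliminaries: greedy bases and the $K$-class of a flag matroid}\label{sec:prelim}

\subsection{Flag matroids and greedy bases}
A sequence $\MM=(M_1,\ldots,M_k)$ of matroids on $[n]$ is a \textbf{flag matroid} if each $M_i$ is a quotient of $M_{i+1}$. By \cite[Proposition 7.4.7]{Bry86}, this means that
\begin{equation}\label{eq:quotient}
r_i(A\cup e)-r_i(A)\leq r_{i+1}(A\cup e)-r_{i+1}(A)\qquad\text{for all }A\subseteq[n]\text{ and }e\in[n].
\end{equation}
A \textbf{basis} of $\MM$ is a chain $\BB=(B_1\subseteq\cdots\subseteq B_k)$ in which $B_i$ is a basis of $M_i$. Put $\be_\BB=\sum_i\be_{B_i}$. Let $\Cone_\BB(\MM)$ be the cone generated by the vectors $\be_{\BB'}-\be_\BB$, where $\BB'$ runs over all bases.

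For an ordering $\sigma$, the \textbf{greedy basis} of $M_i$ is
\[
B_i(\sigma):=\{\sigma_j\mid r_i(\{\sigma_1,\ldots,\sigma_j\})>r_i(\{\sigma_1,\ldots,\sigma_{j-1}\})\}.
\]
These sets are nested by \eqref{eq:quotient}, so they form a basis $\BB(\sigma)$ of $\MM$. We use three facts.
\begin{itemize}
\item[(G1)] Every basis $\BB$ equals some $\BB(\sigma)$: list $B_1$ first, then $B_2\setminus B_1$, and so on.
\item[(G2)] If $S$ is an initial segment of $\sigma$, then $|B_i(\sigma)\cap S|=r_i(S)$, by the definition of $B_i(\sigma)$.
\item[(G3)] If $a\in\RR^n$ satisfies $a_{\sigma_1}>\cdots>a_{\sigma_n}$, then $\BB(\sigma)$ is the only basis maximizing $\langle a,\be_\BB\rangle$. This is the greedy algorithm \cite[\S1.8]{Oxl11}, applied to each $M_i$.
\end{itemize}

\subsection{Hilbert series of cones}
For a pointed rational polyhedral cone $C\subseteq\RR^n$, let $\Hilb(C)$ be the rational function $\sum_{m\in C\cap\ZZ^n}t_1^{m_1}\cdots t_n^{m_n}$. The \textbf{polar} of a cone $C$ is $C^\circ=\{x\mid\langle a,x\rangle\leq0\text{ for all }a\in C\}$. We need two textbook facts.

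\begin{thm}\label{thm:cones}
Consider the indicator functions of rational polyhedral cones in $\RR^n$.
\begin{enumerate}
\item \cite[Theorem IV.1.5]{Bar02} A linear relation among them remains true when every cone is replaced by its polar.
\item \cite[Theorem VIII.3.3]{Bar02} The map $\Hilb$ extends linearly to their span, and the extension vanishes on every cone that contains a line.
\end{enumerate}
\end{thm}

\subsection{The class $y(\MM)$}
Let $X=Fl(\br;n)$ be the variety of flags $L_1\subseteq\cdots\subseteq L_k\subseteq\CC^n$ with $\dim L_i=r_i$. We allow the ranks $0$ and $n$. The bundle $\cS_i$ has fiber $L_i$, and $\cQ_i=\CC^n/\cS_i$. Let $T$ act on $\CC^n$ with characters $t_1^{-1},\ldots,t_n^{-1}$. The fixed points of $X$ are indexed by the chains $\BB$ of subsets with $|B_i|=r_i$, and we write $\epsilon(\BB)$ for the restriction of $\epsilon\in K_T^0(X)$ to such a point. The characters of $\cS_i^\vee$ at $\BB$ are the $t_e$ with $e\in B_i$. Those of $\cQ_i^\vee$ are the $t_e$ with $e\notin B_i$.

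Let $d_\BB=\prod(1-t_{e'}/t_e)$, the product being over the pairs $(e,e')$ such that some $B_i$ contains $e$ but not $e'$. The localization formula \cite[Theorem 5.11.7]{CG10} reads $\chi^T(\epsilon)=\sum_\BB\epsilon(\BB)/d_\BB$.

\begin{defn}\cite[Definition 8.19 and Proposition 8.20]{CDMS}
The class $y(\MM)\in K_T^0(X)$ is the one that restricts to $d_\BB\Hilb(\Cone_\BB(\MM))$ at each basis $\BB$ of $\MM$, and to zero at the other fixed points. We use the same symbol for its image in $K^0(X)$.
\end{defn}

Thus every $\epsilon\in K_T^0(X)$ satisfies
\begin{equation}\label{eq:localization}
\chi^T\big(y(\MM)\,\epsilon\big)=\sum_{\BB\text{ a basis of }\MM}\Hilb(\Cone_\BB(\MM))\,\epsilon(\BB).
\end{equation}
The left side is a Laurent polynomial, and its value at $t_1=\cdots=t_n=1$ is the ordinary Euler characteristic $\chi(y(\MM)\,\epsilon)$.

\section{Incidence varieties and a Koszul computation}\label{sec:koszul}

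For $1\leq i,j\leq k$, let $Z_{ij}\subseteq X\times P$ be the locus where $L_i\subseteq H$ and $\ell\subseteq L_j$, with projections $\pi$ to $X$ and $\rho$ to $P$. Then $Z_{1k}=\widetilde{Fl}$ when $k=2$, and $Z_{k1}=Fl(1,\br,n-1;n)$. For these two varieties the next statement is \cite[Proposition 3.1]{DES21}, which extends \cite[Lemma 4.1]{FS12}. We prove it by the standard Koszul resolution, as in \cite[Chapter 5]{Wey03}.

\begin{prop}\label{prop:koszul}
For $\epsilon\in K^0(X)$, the class $\rho_*\pi^*\epsilon$ is the value of the polynomial $\chi\big(\epsilon\,\lambda_u(\cS_i)\lambda_v(\cQ_j^\vee)\big)$ at $u=\alpha-1$ and $v=\beta-1$.
\end{prop}

\begin{proof}
The maps $L_i\to\CC^n/H$ and $\ell\to\CC^n/L_j$ form a section of the bundle
\[
\big(\cS_i^\vee\boxtimes\OO_P(1,0)\big)\oplus\big(\cQ_j\boxtimes\OO_P(0,1)\big)
\]
on $X\times P$. Locally over $X$, its vanishing imposes $r_i$ independent linear equations on $H$ and $n-r_j$ on $\ell$. So its zero scheme is $Z_{ij}$, of the expected codimension, and its Koszul complex resolves $\OO_{Z_{ij}}$. Since $-[\OO_P(-1,0)]=\alpha-1$ and $-[\OO_P(0,-1)]=\beta-1$, we get
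\[
[\OO_{Z_{ij}}]=\sum_{p,q}[\bw^p\cS_i\otimes\bw^q\cQ_j^\vee]\boxtimes(\alpha-1)^p(\beta-1)^q.
\]
By the projection formula, $\rho_*\pi^*\epsilon$ is the pushforward to $P$ of $(\epsilon\boxtimes1)[\OO_{Z_{ij}}]$. This pushforward sends $\xi\boxtimes\eta$ to $\chi(\xi)\eta$, which gives the claim.
\end{proof}

\section{Summations over orderings}\label{sec:sums}

For an ordering $\sigma$ of $[n]$, define
\[
h_\sigma:=\prod_{j=1}^{n-1}\frac1{1-t_{\sigma_{j+1}}/t_{\sigma_j}}.
\]
We first rewrite \eqref{eq:localization} in terms of these functions. The formula is known (see \cite[\S10]{BEST23} for matroids), and its proof is the usual passage to polar cones, which goes back to Brion \cite{Bri88}.

\begin{lem}\label{lem:orderings}
For every $\epsilon\in K_T^0(X)$, we have $\chi^T\big(y(\MM)\,\epsilon\big)=\sum_\sigma h_\sigma\,\epsilon(\BB(\sigma))$.
\end{lem}

\begin{proof}
The polar of the chamber $D_\sigma=\{a\mid a_{\sigma_1}\geq\cdots\geq a_{\sigma_n}\}$ is the unimodular cone generated by the vectors $\be_{\sigma_{j+1}}-\be_{\sigma_j}$. Hence $\Hilb(D_\sigma^\circ)=h_\sigma$.

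The polar of $\Cone_\BB(\MM)$ consists of those $a$ for which $\BB$ has maximal weight. By (G1) and (G3), it is the union of the chambers $D_\sigma$ with $\BB(\sigma)=\BB$. Expand the indicator function of this union by inclusion-exclusion, take polars, and apply $\Hilb$, as Theorem \ref{thm:cones} permits. An intersection of two or more chambers lies in a hyperplane, so its polar contains a line and contributes zero. We obtain $\Hilb(\Cone_\BB(\MM))=\sum_{\sigma:\,\BB(\sigma)=\BB}h_\sigma$, which we substitute into \eqref{eq:localization}.
\end{proof}

The next theorem is the heart of the proof. It involves no matroids.

\begin{thm}\label{thm:limit}
For each ordering $\sigma$, let $f_\sigma\in\RR[t_1,\ldots,t_n]$ be multi-affine. Suppose that $\varphi=\sum_\sigma h_\sigma f_\sigma$ is a Laurent polynomial. Then $\varphi$ is multi-affine. Moreover, if $S$ is an initial segment of an ordering $\tau$, then $\bt^S$ has the same coefficient in $\varphi$ as in $f_\tau$.
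\end{thm}

\begin{proof}
Fix $e$, and give the variables other than $t_e$ arbitrary distinct positive values. Every factor of every $h_\sigma$ has a finite limit as $t_e\to0$ and as $t_e\to\infty$. Hence $\varphi$ is bounded as $t_e\to0$, and $\varphi/t_e$ is bounded as $t_e\to\infty$. So $t_e$ occurs in the Laurent polynomial $\varphi$ only with exponents $0$ and $1$.

Now put $t_{\tau_j}=z^{|S|+\frac12-j}$ and let $z\to+\infty$. The variables indexed by $S$ tend to infinity, and the others tend to zero. Therefore, for every multi-affine $g$, the quotient $g/\bt^S$ tends to the coefficient of $\bt^S$ in $g$. Also,
\[
\frac1{1-t_{e'}/t_e}\longrightarrow\begin{cases}1&\text{if $e$ precedes $e'$ in $\tau$,}\\0&\text{if $e'$ precedes $e$ in $\tau$.}\end{cases}
\]
Thus $h_\tau\to1$. If $\sigma\neq\tau$, then some two consecutive entries of $\sigma$ appear in the opposite order in $\tau$, so $h_\sigma\to0$. Dividing $\varphi=\sum_\sigma h_\sigma f_\sigma$ by $\bt^S$ and taking the limit finishes the proof.
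\end{proof}

\begin{eg}
Let $n=2$, with $f_{(1,2)}=(u+t_1)(1+vt_2)$ and $f_{(2,1)}=(u+t_2)(1+vt_1)$. Then
\[
\varphi=\frac{t_1f_{(1,2)}-t_2f_{(2,1)}}{t_1-t_2}=u+t_1+t_2+vt_1t_2.
\]
The coefficient of $t_1$ is read from $f_{(1,2)}$ and that of $t_2$ from $f_{(2,1)}$. Either polynomial gives the other two coefficients.
\end{eg}

\section{The Las Vergnas Tutte polynomial}\label{sec:LVT}

In this section $\MM=(M_1,M_2)$, and $\pi,\rho$ are the projections from $\widetilde{Fl}=Z_{12}$.

\begin{thm}\label{thm:LVT}
In $K^0(P)[w]$ we have
\[
\LVT_\MM(\alpha,\beta,w)=\sum_{m=0}^{r_2-r_1}\rho_*\pi^*\Big(y(\MM)[\OO(0,1)][\bw^m(\cS_2/\cS_1)]\Big)w^m.
\]
\end{thm}

Set $\Lambda:=[\OO(0,1)]\lambda_u(\cS_1)\lambda_v(\cQ_2^\vee)\lambda_w(\cS_2/\cS_1)$. By Proposition \ref{prop:koszul}, the right side above is $\chi(y(\MM)\Lambda)$ evaluated at $u=\alpha-1$ and $v=\beta-1$. So Theorem \ref{thm:LVT} follows by setting every $t_e=1$ in the next statement.

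\begin{thm}\label{thm:equiv}
We have
\[
\chi^T\big(y(\MM)\Lambda\big)=\sum_{S\subseteq[n]}\bt^Su^{r_1-r_1(S)}v^{|S|-r_2(S)}w^{r_2-r_2(S)-r_1+r_1(S)}.
\]
\end{thm}

\begin{proof}
We may treat $u,v,w$ as arbitrary real numbers. The line bundle $\OO(0,1)$ restricts to $\bt^{B_2}$ at $\BB=(B_1,B_2)$, so
\begin{equation}\label{eq:Lambda}
\Lambda(\BB)=\prod_{e\in B_1}(u+t_e)\prod_{e\in B_2\setminus B_1}(w+t_e)\prod_{e\notin B_2}(1+vt_e).
\end{equation}
This is multi-affine. By Lemma \ref{lem:orderings} and Theorem \ref{thm:limit}, so is $\chi^T(y(\MM)\Lambda)$, and its coefficient of $\bt^S$ is that of $\Lambda(\BB)$, where $\BB=\BB(\tau)$ for an ordering $\tau$ that lists $S$ first. By \eqref{eq:Lambda}, this coefficient is
\[
u^{|B_1\setminus S|}\,v^{|S\setminus B_2|}\,w^{|B_2\setminus S|-|B_1\setminus S|}.
\]
By (G2), we have $|B_i\setminus S|=r_i-r_i(S)$ and $|S\setminus B_2|=|S|-r_2(S)$.
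\end{proof}

This completes the proof of the main theorem.

\begin{rem}
The argument works for any number $k$ of constituents. Put $\cS_0=0$ and $\cS_{k+1}=\CC^n$, and correspondingly $r_0(S)=0$ and $r_{k+1}(S)=|S|$. The class $\prod_{i=1}^{k+1}\lambda_{x_i}\big((\cS_i/\cS_{i-1})^\vee\big)$ restricts at $\BB$ to the multi-affine polynomial $\prod_i\prod_{e\in B_i\setminus B_{i-1}}(1+x_it_e)$, where $B_0=\emptyset$ and $B_{k+1}=[n]$. Hence
\[
\chi^T\Big(y(\MM)\prod_{i=1}^{k+1}\lambda_{x_i}\big((\cS_i/\cS_{i-1})^\vee\big)\Big)=\sum_{S\subseteq[n]}\bt^S\prod_{i=1}^{k+1}x_i^{r_i(S)-r_{i-1}(S)}.
\]
\end{rem}

\section{The flag-geometric Tutte polynomial}\label{sec:KT}

We keep $\MM=(M_1,M_2)$ and write $\OO(1,1)=\det\cS_1^\vee\otimes\det\cS_2^\vee$.

\begin{defn}\cite{CDMS,DES21}
The \textbf{equivariant flag-geometric Tutte polynomial} $\KT^T_\MM$ is given by
\[
\KT^T_\MM(u+1,v+1):=\chi^T\Big(y(\MM)[\OO(1,1)]\lambda_u(\cS_2)\lambda_v(\cQ_1^\vee)\Big).
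\]
Setting every $t_e=1$ gives the polynomial $\KT_\MM$.
\end{defn}

When $0<r_1\leq r_2<n$, the polynomial $\KT_\MM$ has degree less than $n$ in each variable. Proposition \ref{prop:koszul} then identifies it with the push-pull of $y(\MM)[\OO(1,1)]$ through $Z_{21}=Fl(1,r_1,r_2,n-1;n)$, which is the original definition. By Lemma \ref{lem:orderings},
\begin{equation}\label{eq:KT}
\KT^T_\MM(u+1,v+1)=\sum_\sigma h_\sigma\,g_{\BB(\sigma)},\qquad\text{where}\quad g_\BB:=\bt^{B_1}\prod_{e\in B_2}(u+t_e)\prod_{e\notin B_1}(1+vt_e).
\end{equation}

\subsection{Counting pseudo-bases}
Let $p\mathcal B(\MM)$ be the set of \textbf{pseudo-bases}, the subsets that are spanning in $M_1$ and independent in $M_2$.

\begin{thm}\label{thm:KT22}(cf.\ \cite[Theorem 6.7]{DES21})
We have
\[
\KT^T_\MM(1+q^{-1},1+q)=q^{-r_1-r_2}\prod_{e=1}^n(1+qt_e)\sum_{S\in p\mathcal B(\MM)}\bt^Sq^{|S|}.
\]
In particular, $\KT_\MM(2,2)=2^n|p\mathcal B(\MM)|$.
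\end{thm}

\begin{proof}
Comparing \eqref{eq:KT} with \eqref{eq:Lambda} factor by factor gives
\[
g_\BB\big|_{u=q^{-1},\,v=q}=q^{-r_1}\prod_{e=1}^n(1+qt_e)\cdot\Lambda(\BB)\big|_{u=v=0,\,w=q^{-1}}.
\]
Put $\BB=\BB(\sigma)$, multiply by $h_\sigma$, and sum over $\sigma$. At $u=v=0$ and $w=q^{-1}$, only the pseudo-bases contribute to Theorem \ref{thm:equiv}, and each such $S$ contributes $\bt^Sq^{|S|-r_2}$.
\end{proof}

\begin{rem}\label{rem:correction}
The arXiv version of \cite{DES21} prints $q^{-r_2}$ in place of $q^{-r_1-r_2}$, which does not affect the value at $(2,2)$. The extra factor is needed. If $M_1=M_2$ is the uniform matroid of rank one on two elements, then $\KT_\MM(x,y)=xy+x+y$, and this specializes to $2q^{-1}(1+q)^2$.
\end{rem}

\subsection{A three-term relation}
The last theorem follows by inserting a new element into an ordering in all possible positions. We take this device from \cite[\S4]{BEST23}; see \cite{Eur23} for its geometric form.

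\begin{thm}\label{thm:delcont}\cite[Theorem 6.8]{DES21}
Let $M$ be a matroid on $\{0\}\sqcup[n]$ in which $0$ is not a loop or a coloop, and let $\widetilde T=\CC^*\times T$. Then
\[
\KT^{\widetilde T}_{(M,M)}=t_0^2\,\KT^T_{(M/0,\,M/0)}+t_0\,\KT^T_{(M/0,\,M\setminus0)}+\KT^T_{(M\setminus0,\,M\setminus0)}.
\]
\end{thm}

\begin{proof}
Fix an ordering $\tau$ of $[n]$. Let $I$ and $J$ be its greedy bases for $M/0$ and $M\setminus0$. These matroids form a flag matroid whose ranks differ by one, so $J=I\sqcup\{\tau_m\}$ for some $m$. For $0\leq j\leq n$, let $\tau^j$ be obtained by inserting $0$ after the first $j$ entries of $\tau$. On $\tau^j$, the greedy algorithm for $M$ agrees with that for $M\setminus0$ before it reaches $0$, and with that for $M/0$ afterwards. It therefore returns $I\cup0$ if $j<m$, and $J$ if $j\geq m$.

Put $c_0=0$, $c_{n+1}=1$, and $c_j=t_0/(t_0-t_{\tau_j})$ for $1\leq j\leq n$. Then $h_{\tau^j}=(c_{j+1}-c_j)h_\tau$. This is immediate for $j=0$ and $j=n$. Otherwise it is the identity
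\[
\frac{1-b/a}{(1-t_0/a)(1-b/t_0)}=\frac{t_0}{t_0-b}-\frac{t_0}{t_0-a}\qquad\text{with }a=t_{\tau_j},\ b=t_{\tau_{j+1}}.
\]
So the $h_{\tau^j}$ with $j<m$ sum to $c_mh_\tau$, and the others sum to $(1-c_m)h_\tau$.

Write $s=t_{\tau_m}$ and $G=\prod_{e\in I}t_e(u+t_e)\prod_{e\in[n]\setminus J}(1+vt_e)$. In the sum \eqref{eq:KT} for $(M,M)$, the orderings $\tau^0,\ldots,\tau^n$ together contribute $h_\tau G$ times
\[
\frac{t_0^2(u+t_0)(1+vs)-s^2(u+s)(1+vt_0)}{t_0-s}=t_0^2(1+vs)+t_0(u+s)(1+vs)+s(u+s).
\]
On the ground set $[n]$ we have
\[
g_{(I,I)}=G(1+vs),\qquad g_{(I,J)}=G(u+s)(1+vs),\qquad g_{(J,J)}=Gs(u+s).
\]
The contribution is thus $h_\tau\big(t_0^2g_{(I,I)}+t_0g_{(I,J)}+g_{(J,J)}\big)$. Summing over $\tau$ proves the theorem.
\end{proof}

\section{Future directions}

Theorem \ref{thm:limit} finds every coefficient because every lattice point of the unit cube is a vertex. The polynomials $g_\BB$ in \eqref{eq:KT} have degree up to two in each variable. For them, the same limit reaches only the monomials whose exponents are all $0$ or $2$.

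\begin{ques}
Can the next terms in the expansions at zero and infinity be organized into a combinatorial formula for the remaining coefficients of $\KT^T_\MM$?
\end{ques}

Eur, Larson, and Spink \cite{ELS23} proved an analogue of the Fink--Speyer formula for the interlace polynomial of a delta-matroid. It would be interesting to prove it by a version of Theorem \ref{thm:limit} for signed permutations.

\end{document}
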